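\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zhat}{\widehat\zeta}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}

\numberwithin{equation}{section}

\title[Completed zeta functions and Green functions on tori]{On completed Weierstrass zeta functions and the critical points of sums of Green functions on flat tori}
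\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a weighted sum of $n$ Green functions on a flat torus has at most $5n$ critical points, and that this bound is sharp for every $n$. This extends work of Lin and Wang for one pole and of Chen, Fu, and Lin for two poles. More generally, we determine the maximal number of zeros of a doubly periodic function $f(z)-\overline z$, with $f$ meromorphic, for every prescribed list of pole orders. As a consequence we obtain a valence inequality for harmonic Maa{\ss} forms of weight $0$ on modular curves of genus $1$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The argument principle counts the zeros of a meromorphic function, but for a complex-valued harmonic function it only gives a signed count. For functions of the form $f(z)-\overline z$ the actual number of zeros has been studied intensively, in part because these zeros are the images produced by a gravitational lens. Khavinson and \'Swi\k{a}tek \cite{KS} brought complex dynamics into the subject and proved that there are at most $3n-2$ zeros if $f$ is a polynomial of degree $n>1$. Khavinson and Neumann \cite{KN} obtained the bound $5n-5$ for rational $f$. Both bounds are sharp, by work of Geyer \cite{Geyer} and Rhie \cite{Rhie}, respectively. Bleher, Homma, Ji, and Roeder \cite{BHJR} determined which smaller numbers occur, and Lee and Makarov \cite{LM} gave refined bounds that take multiple poles into account.

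The doubly periodic version of this question arises in the study of mean field equations. Let $E=\C/\Lambda$ be a flat torus and let $G=G_\Lambda$ be its Green function, so that
$$-\Delta G=\delta_0-\frac{1}{\vol(E)}.$$
The critical points of $G$ are the zeros of Eisenstein's completed Weierstrass zeta function $\zhat$ (see Section~\ref{secZeta}). The first part of the following result is due to Lin and Wang \cite{LW}, and the second to Chen, Fu, and Lin \cite{CFL}.

\begin{theorem*}
The function $G$ has either $3$ or $5$ critical points. For distinct $p_1,p_2\in E$, the function $G(z-p_1)+G(z-p_2)$ has $4$, $6$, $8$, or $10$ critical points. All of these numbers occur.
\end{theorem*}

Lin and Wang used nonlinear partial differential equations. Bergweiler and Eremenko \cite{BE} later gave a proof of the first part by carrying the method of \cite{KS} over to the torus. The case of two poles has been studied further, for instance in \cite{CFLS}. In both cases the function is even about a suitable origin, which reduces the problem to counting pairs of critical points away from the half periods. There is no such symmetry for three or more poles, or for unequal weights.

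Our main result answers the question for any number of poles and arbitrary weights. We call a function \emph{Morse} if all of its critical points are non-degenerate.

\begin{theorem}\label{thmGreen}
For a flat torus $E$, distinct points $p_1,\dots,p_n\in E$, and non-zero real weights $\mu_1,\dots,\mu_n$, let
\begin{equation}\label{equ}
u(z)=\sum_{j=1}^n\mu_jG(z-p_j).
\end{equation}
Then the following hold.
\begin{enumerate}[(i)]
\item The function $u$ has at most $5n$ critical points.
\item If the weights are positive and $u$ is Morse, then it has $k$ local minima and $n+k$ saddle points for some $1\leq k\leq 2n$. Every such pair $(n,k)$ occurs.
\item For every $n$, the bound $5n$ is attained with $\mu_1=\dots=\mu_n=1$ on some torus. On any given torus $E$ it is attained with these weights for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

The last statement is obtained from Hecke operators. Part (i) is a special case of a result which allows poles of any order. By a \emph{harmonic elliptic function} on $E$ we mean a $\Lambda$-periodic function
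$$H(z)=f(z)-\overline z,$$
where $f$ is meromorphic on $\C$. We say that $H$ has \emph{type} $(d_1,\dots,d_m)$ if it has exactly $m$ distinct poles on $E$ and their orders are $d_1,\dots,d_m$.

\begin{theorem}\label{thmvalence}
Let $d_1,\dots,d_m$ be positive integers and put $d=d_1+\dots+d_m$.
\begin{enumerate}[(i)]
\item A harmonic elliptic function of type $(d_1,\dots,d_m)$ has at most $3d+2m$ zeros on $E$.
\item There is a torus carrying a harmonic elliptic function of type $(d_1,\dots,d_m)$ with exactly $3d+2m$ zeros.
\end{enumerate}
\end{theorem}

For part (i) we follow the dynamical method of \cite{KS,KN,BE}, including degenerate zeros in the count. Most of the work goes into part (ii), which is the genus $1$ counterpart of the theorems of Geyer and Rhie. As in \cite{Rhie}, we produce many zeros by breaking up a closed curve along which the function nearly vanishes. We place $m$ such curves on a long torus and cancel the low Fourier modes along all of them at once. In the limit, the resulting nonlinear equations are solved by the Taylor coefficients of the Lambert function.

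On a modular curve of genus $1$, harmonic elliptic functions with poles at the cusps are harmonic Maa{\ss} forms of weight $0$. The simplest examples are the completed Weierstrass mock modular forms of \cite{AGOR}. We obtain the following substitute for the valence formula.

\begin{corollary}\label{corMaass}
Suppose that $X_0(N)$ has genus $1$. Let $F$ be a harmonic Maa{\ss} form of weight $0$ for $\Gamma_0(N)$ with non-zero cuspidal shadow, having poles of total order $d$ at $m$ cusps. Then $F$ takes each complex value at no more than $3d+2m$ points of $X_0(N)$. If $d\geq3$, then there is such a form with the same pole orders at the same cusps and at least $3d-4$ zeros.
\end{corollary}

\begin{remark}
The torus cannot in general be prescribed in Theorem~\ref{thmvalence} (ii), nor for small $n$ in Theorem~\ref{thmGreen} (iii). For example, the Green function of the square torus has only $3$ critical points. We do not determine the maximum on each individual torus in these cases.
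\end{remark}

\begin{remark}
The function \eqref{equ} is a function on $E$. It is different from the multiple Green function on $E^n$ associated with the Lam\'e equation, whose critical points are studied in \cite{CL}.
\end{remark}

Section~\ref{secPrelim} collects the facts we need about zeta functions, indices of zeros, local dynamics, and Hecke points. In Section~\ref{secProofs} we first prove Theorem~\ref{thmvalence} and then deduce Theorem~\ref{thmGreen} and Corollary~\ref{corMaass}.

\section{Preliminaries}\label{secPrelim}

\subsection{The completed Weierstrass zeta function}\label{secZeta}
Let $\zeta(z)$ be the Weierstrass zeta function of $\Lambda$. There is a constant $G_2^*(\Lambda)$, the value of the completed Eisenstein series of weight $2$, such that
$$\zhat(z)=\zeta(z)-G_2^*(\Lambda)z-\frac{\pi}{\vol(E)}\overline z$$
is $\Lambda$-periodic (see for instance \cite{AGOR}). We have
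\begin{equation}\label{eqGzeta}
-4\pi\,\partial_zG=\zhat,
\end{equation}
because the difference of the two sides is an odd holomorphic function on $E$.

Let $H=f-\overline z$ be a harmonic elliptic function. It has at least one pole, since a harmonic function on $E$ is constant. Periodicity means that
\begin{equation}\label{eqquasi}
f(z+\omega)=f(z)+\overline\omega\qquad\text{for }\omega\in\Lambda.
\end{equation}
Hence $f'$ is an elliptic function. If $H$ has type $(d_1,\dots,d_m)$, then $f'$ has $d+m$ poles on $E$, and therefore $d+m$ zeros, counted with multiplicity.

The Jacobian determinant of $H$ is $|f'|^2-1$. We call a zero $z_0$ of $H$ \emph{attracting}, \emph{neutral}, or \emph{repelling} according as $|f'(z_0)|$ is less than, equal to, or greater than $1$.

Let $u$ be as in \eqref{equ} and suppose that $\mu=\sum_j\mu_j\neq0$. By \eqref{eqGzeta}, the critical points of $u$ are the zeros of the harmonic elliptic function
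\begin{equation}\label{eqHu}
H_u=-\frac{4\vol(E)}{\mu}\,\partial_zu=\frac{\vol(E)}{\pi\mu}\sum_{j=1}^n\mu_j\zhat(z-p_j),
\end{equation}
which has type $(1,\dots,1)$. The Hessian determinant $4(u_{z\overline z}^2-|u_{zz}|^2)$ is a positive multiple of $1-|f'|^2$. So for $\mu>0$, the attracting zeros of $H_u$ are the non-degenerate local minima of $u$, the repelling zeros are the non-degenerate saddle points, and the neutral zeros are the degenerate critical points.

\subsection{Indices and sign changes}
The \emph{index} of a continuous complex-valued function at an isolated zero or singularity is its winding number along a small positively oriented circle around that point.

\begin{lemma}\label{lemindex}
Let $P+iQ$ be a smooth function of $x+iy$ with an isolated zero at $x_0+iy_0$, and suppose that $P_x>0$ there. Let $x=X(y)$ be the local solution of $P=0$. Then the index is $1$, $-1$, or $0$, according as $Q(X(y),y)$ changes sign from negative to positive at $y_0$, from positive to negative, or not at all.
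\end{lemma}

\begin{proof}
Near the given point, $P$ is a positive multiple of $x-X(y)$. Thus the linear homotopy from $(P,Q)$ to $(x-X(y),\,Q(X(y),y))$ has no other zeros there. In the orientation-preserving coordinates $(x-X(y),y)$, the index of the latter map is evidently as stated.
\end{proof}

\begin{lemma}\label{lemsum}
Let $H$ be a harmonic elliptic function with total pole order $d$ and finitely many zeros on $E$. Then attracting zeros have index $-1$, repelling zeros have index $1$, and neutral zeros have index $-1$, $0$, or $1$. The indices of all zeros add up to $d$.
\end{lemma}

\begin{proof}
At an attracting or repelling zero the index is the sign of the Jacobian determinant. Since $\partial_{\overline z}H=-1$, the differential of $H$ never vanishes, so Lemma~\ref{lemindex} applies at a neutral zero after rotating the source and the target. A pole of order $d_j$ has index $-d_j$. By Stokes's theorem applied to $d\arg H$, the indices of the zeros and poles on $E$ add up to $0$.
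\end{proof}

We also need the classical theorem of Sturm and Hurwitz.

\begin{lemma}\label{lemSturm}
Let $\psi$ be a continuous real $2\pi$-periodic function with finitely many zeros in a period. If its Fourier coefficients of order $k$ vanish for $|k|\leq e$, then $\psi$ changes sign at least $2e+2$ times in a period.
\end{lemma}

\begin{proof}
Otherwise the sign changes occur at $y_1,\dots,y_{2l}$ with $0\leq l\leq e$. The product $\prod_\nu\sin((y-y_\nu)/2)$ is a trigonometric polynomial of degree $l$ with the same sign changes as $\psi$, so it is not orthogonal to $\psi$.
\end{proof}

\subsection{Local dynamics}
The next statement combines the linearization theorem of K{\oe}nigs with the existence of Fatou coordinates on an attracting petal (see \cite[\S8 and \S10]{Milnor}).

\begin{proposition}\label{proplocal}
Let $h\neq\operatorname{id}$ be holomorphic near a fixed point $z_0$, with $\lambda=h'(z_0)\in(0,1]$. Put $\sigma(w)=\lambda w$ if $\lambda<1$ and $\sigma(w)=w+1$ if $\lambda=1$. Then there is an injective holomorphic map $\Psi$ from a domain $S$ into an arbitrarily small neighbourhood of $z_0$ such that
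$$h\circ\Psi=\Psi\circ\sigma$$
and the iterates of $h$ converge to $z_0$ on $\Psi(S)$. Here $S$ is a disc centred at $0$ if $\lambda<1$ and a right half-plane if $\lambda=1$.
\end{proposition}

\subsection{Hecke points}
If $\Lambda'\supset\Lambda$ has index $n$, then comparing Laplacians shows that
\begin{equation}\label{eqHecke}
\sum_{p\in\Lambda'/\Lambda}G_\Lambda(z-p)=G_{\Lambda'}(z)+\text{constant}.
\end{equation}
Identify lattices up to scaling with points of $\SL_2(\Z)\backslash\HH$, where $\HH$ is the upper half-plane. Then the lattices $\Lambda'$ form the image of $\Lambda$ under the Hecke correspondence $T_n$. These images become equidistributed as $n\to\infty$ (see \cite{COU}). We use only the following consequence.

\begin{proposition}\label{propHecke}
Let $\Lambda$ be a lattice and let $\Omega\subset\SL_2(\Z)\backslash\HH$ be open and non-empty. For all sufficiently large $n$ there is a lattice $\Lambda'\supset\Lambda$ of index $n$ whose class lies in $\Omega$.
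\end{proposition}

\section{Proofs}\label{secProofs}

\subsection{Proof of Theorem~\ref{thmvalence} (i)}
Let $H=f-\overline z$ be a harmonic elliptic function and put $g=\overline f$ and $h=g\circ g$. The zeros of $H$ are the fixed points of $g$, and \eqref{eqquasi} gives
\begin{equation}\label{eqcommute}
g(z+\omega)=g(z)+\omega\qquad\text{for }\omega\in\Lambda.
\end{equation}
The map $h$ is holomorphic away from the poles of $f$ and their preimages under $g$. These form a closed countable set, whose complement is connected. The map $g$ is not injective on this complement, as it takes all large values near each of its infinitely many poles. Thus $h$ is not the identity on any open set. The zeros of $H$ are therefore isolated. They do not accumulate at the poles, so there are finitely many of them on $E$.

\begin{proposition}\label{propFatou}
The number of attracting or neutral zeros of $H$ on $E$ is at most the number of distinct zeros of $f'$ on $E$.
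\end{proposition}

\begin{proof}
Let $z_0\in\C$ be an attracting or neutral zero, and let $\calO$ be the set of points whose $g$-orbit is defined for all time and converges to $z_0$. We show that $\calO$ contains a zero of $f'$. This suffices, because by \eqref{eqcommute} the limit of an orbit modulo $\Lambda$ depends only on its starting point modulo $\Lambda$.

Suppose that $f'$ has no zero in $\calO$. Let $D\subset\calO$ be a bounded simply connected domain and let $D'$ be a component of $g^{-1}(D)$, so that $D'\subset\calO$. Choose small disjoint closed discs of equal radius around the poles. Outside these discs we have $|H|\leq C$ for some $C$. If $D\subset\{|w|<R\}$, then $|H(z)|\geq|z|-R$ on $D'$. So $D'$ lies in the union of $\{|z|\leq R+C\}$ and the small discs, and being connected, it is bounded. It follows that $g\colon D'\to D$ is proper. It has no critical points, so it is a covering and hence a bijection. In particular, $D'$ is again a bounded simply connected domain in $\calO$. Applying this twice gives the same conclusions for $h$ in place of $g$.

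Since $z_0\in\calO$, we have $h'(z_0)=|f'(z_0)|^2\in(0,1]$. Take $\Psi$, $S$, and $\sigma$ from Proposition~\ref{proplocal}. Then $D_0=\Psi(S)$ is a bounded simply connected domain in $\calO$ with $h(D_0)\subset D_0$. Let $D_{l+1}$ be the component of $h^{-1}(D_l)$ which contains $D_l$. By the previous paragraph, each map $h\colon D_{l+1}\to D_l$ is biholomorphic. Hence the formula
$$\Psi=(h|_{D_{l+1}})^{-1}\circ\Psi\circ\sigma$$
extends $\Psi$ inductively to a biholomorphic map $\sigma^{-l-1}(S)\to D_{l+1}$. The sets $\sigma^{-l}(S)$ exhaust $\C$, so we obtain an injective entire function with values in $\calO$. Such a function is affine and thus surjective. This is a contradiction, since the poles do not lie in $\calO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvalence} (i)]
Let $a$ be the number of attracting or neutral zeros and let $b$ be the number of repelling zeros. Proposition~\ref{propFatou} gives $a\leq d+m$, and Lemma~\ref{lemsum} gives $b-a\leq d$. Therefore $a+b\leq d+2a\leq 3d+2m$.
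\end{proof}

\subsection{Proof of Theorem~\ref{thmvalence} (ii)}
We first consider a single cylinder. Let $A$ and $B$ be holomorphic on the unit disc and bounded by a constant $C$, with $A(0)=B(0)=0$. For small $t>0$ we study the function
\begin{equation}\label{eqring}
K(w)=2x+A(te^{-w})+B(te^{w}),\qquad w=x+iy\in\C/2\pi i\Z,\quad |x|\leq1.
\end{equation}
It nearly vanishes along the circle $x=0$. Put
$$\calA(v)=\int_0^vA(s)\frac{ds}{s},\qquad \calB(v)=\int_0^vB(s)\frac{ds}{s}.$$
Then $K=U_x-iU_y$ for the real function
$$U(x,y)=x^2+\Re\left(\calB(te^{w})-\calA(te^{-w})\right).$$
Let a star denote complex conjugation of the Taylor coefficients. We have $U(x,y)=\calU(x,te^{-iy},te^{iy})$, where
$$\calU(x,v,v')=x^2+\frac12\left(\calB(v'e^{x})+\calB^*(ve^{x})-\calA(ve^{-x})-\calA^*(v'e^{-x})\right)$$
is holomorphic in three variables.

Choose $\delta>0$, depending only on $C$, so small that the first two $x$-derivatives of $\calU-x^2$ have modulus less than $1$ for complex $|x|\leq1$ and $|v|,|v'|\leq\delta$. By Rouch\'e's theorem, the equation $\partial_x\calU=0$ then has a unique solution $x=X(v,v')$ in the unit disc. We expand the critical value as
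$$\calW(v,v')=\calU(X(v,v'),v,v')=\sum_{k,l\geq0}c_{k,l}(A,B)\,v^k(v')^l.$$
The function $\calW$ is holomorphic and bounded in terms of $C$, and it depends continuously on $(A,B)$ with respect to the supremum norm.

For $t<\delta$ and real $y$, the number $X(te^{-iy},te^{iy})$ is real by uniqueness, and
$$W(y)=\calW(te^{-iy},te^{iy})=\min_{-1\leq x\leq1}U(x,y).$$
The coefficient of $e^{-iky}$ in the Fourier series of $W$ is $t^k\Phi_k(A,B,t)$ for $k\geq1$, where
\begin{equation}\label{eqPhi}
\Phi_k(A,B,t)=\sum_{l\geq0}c_{k+l,l}(A,B)\,t^{2l}=c_{k,0}(A,B)+O(t^2)
\end{equation}
as $t\to0$. By Cauchy's estimates, the implied constant depends only on $C$ and $k$.

\begin{lemma}\label{lemring}
Suppose that $K$ has finitely many zeros and that $\Phi_k(A,B,t)=0$ for $1\leq k\leq e$. Then $K$ has at least $e+1$ zeros of index $-1$.
\end{lemma}

\begin{proof}
Along the curve $U_x=0$ we have $U_y=W'(y)$. So the zeros of $W'$ correspond to the zeros of $K$, and there are finitely many of them. Since $W$ is real, the Fourier coefficients of $W'$ vanish for $|k|\leq e$. By Lemma~\ref{lemSturm}, $W'$ changes sign from negative to positive at least $e+1$ times. At the corresponding points $U_x+iU_y$ has index $1$ by Lemma~\ref{lemindex}, so its conjugate $K$ has index $-1$.
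\end{proof}

The limiting equations $c_{k,0}=0$ can be solved explicitly when $B$ is linear.

\begin{lemma}\label{lemLambert}
Fix $\beta>0$ and $e\geq1$, and let $A(v)=\sum_{k=1}^e\alpha_kv^k$ and $B(v)=\beta v$. Then the holomorphic map
$$(\alpha_1,\dots,\alpha_e)\longmapsto\left(c_{1,0}(A,B),\dots,c_{e,0}(A,B)\right)$$
has an everywhere invertible derivative, and it vanishes at the point
$$\alpha_k=\frac{(-k)^{k-1}}{k!}\beta^k\qquad(1\leq k\leq e).$$
\end{lemma}

\begin{proof}
We have
$$\calU(x,v,0)=x^2+\tfrac12\beta ve^x-\tfrac12\calA(ve^{-x})$$
and $X(v,0)=O(v)$. Because $\partial_x\calU$ vanishes at $x=X$, we find
$$\frac{\partial\calW(v,0)}{\partial\alpha_l}=-\frac{1}{2l}v^le^{-lX(v,0)}=-\frac{v^l}{2l}+O(v^{l+1}).$$
So the derivative is triangular with non-zero diagonal entries. The same computation shows that terms of $A$ of degree greater than $e$ do not affect $c_{1,0},\dots,c_{e,0}$.

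It is therefore enough to show that $\calW(v,0)$ vanishes near $v=0$ for the full series $A(v)=\sum_{k\geq1}(-k)^{k-1}(\beta v)^k/k!$. By Lagrange inversion, this is the Lambert function evaluated at $\beta v$, that is, the solution of $Ae^A=\beta v$ with $A(0)=0$. Let $x=x(v)$ be the solution of $2x+\beta ve^x=0$ with $x(0)=0$. Then $\beta ve^{-x}=-2xe^{-2x}$, and hence
$$A(ve^{-x})=-2x=\beta ve^x.$$
At the point $(x(v),v,0)$ this gives
\begin{align*}
\partial_x\calU&=2x+\tfrac12\beta ve^x+\tfrac12A(ve^{-x})=0,\\
v\,\partial_v\calU&=\tfrac12\beta ve^x-\tfrac12A(ve^{-x})=0.
\end{align*}
The first equation says that $x(v)=X(v,0)$. The second then says that $\calW(v,0)$ is constant, and its value at $v=0$ is $0$.
\end{proof}

We now join $m$ such cylinders into a torus, with one pole between each cylinder and the next.

\begin{proof}[Proof of Theorem~\ref{thmvalence} (ii)]
The construction depends on a large real number $L$ and on $d$ complex parameters
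$$\rho_j\quad\text{and}\quad\eta_{j,k}\qquad(1\leq j\leq m,\ 1\leq k<d_j).$$
These range over a closed ball to be specified below, and all estimates are uniform on that ball. We extend $d_j$, $\rho_j$, and $\eta_{j,k}$ to all $j\in\Z$ with period $m$. Put
$$t=Le^{-L},\qquad r_j=L-\left(1-\frac1{d_j}\right)\log L+\rho_j,$$
and define points $z_j,p_j\in\C$ for $j\in\Z$ by
$$z_0=0,\qquad p_j=z_{j-1}+L,\qquad z_j=p_j+r_j.$$
Let $\Lambda=2\pi i\Z+z_m\Z$, and set
$$M_j=2\Re(z_j-z_{j-1})=4L+O(\log L).$$
The polynomials
$$\Pi_j(s)=s^{d_j}+\sum_{k=1}^{d_j-1}L^{k/d_j-1}\eta_{j,k}\left(s^k-s^{d_j}\right)$$
satisfy $\Pi_j(0)=0$ and $\Pi_j(1)=1$. They tend to $s^{d_j}$ as $L\to\infty$, so they have degree $d_j$ for large $L$. With $s_\nu(z)=1/(1-e^{z-p_\nu})$ we define
\begin{equation}\label{eqK}
K(z)=2\Re(z-z_j)+\sum_{\nu\leq j}M_\nu\Pi_\nu(s_\nu(z))+\sum_{\nu>j}M_\nu\left(\Pi_\nu(s_\nu(z))-1\right).
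\end{equation}
Both series converge geometrically. Passing from $j-1$ to $j$ lowers the first term by $M_j$ and raises the sum of the two series by $M_j$. Hence $K$ does not depend on $j$, and comparing the expressions for $j$ and $j+m$ shows that $K$ is $\Lambda$-periodic. It has a pole of order $d_j$ at $p_j$ and no other poles modulo $\Lambda$. Thus $H=-K$ is a harmonic elliptic function of type $(d_1,\dots,d_m)$.

\medskip

Next we describe $K$ near the circle $\Re z=\Re z_j$. By \eqref{eqK}, the function $K(z_j+w)$ has the form \eqref{eqring} with
\begin{align*}
A_j(v)&=\sum_{\nu\leq j}M_\nu\Pi_\nu\left(\frac{-a_{\nu,j}v}{1-a_{\nu,j}v}\right),&a_{\nu,j}&=t^{-1}e^{p_\nu-z_j},\\
B_j(v)&=\sum_{\nu>j}M_\nu\left(\Pi_\nu\left(\frac1{1-b_{\nu,j}v}\right)-1\right),&b_{\nu,j}&=t^{-1}e^{z_j-p_\nu}.
\end{align*}
For the two nearest poles we have
$$a_{j,j}=L^{-1/d_j}e^{-\rho_j}\qquad\text{and}\qquad b_{j+1,j}=L^{-1}.$$
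Each further step of $\nu$ away from $j$ multiplies $a_{\nu,j}$ or $b_{\nu,j}$ by $O(e^{-L})$. So all other poles together contribute $O(Le^{-L})$ for $|v|\leq1$. Write $\xi_j=-e^{-\rho_j}$. Using $M_\nu/L\to4$ and $\Pi_{j+1}'(1)\to d_{j+1}$, we obtain as $L\to\infty$, uniformly for $|v|\leq1$,
\begin{equation}\label{eqlimit}
\begin{aligned}
A_j(v)&\longrightarrow A_j^\infty(v)=4(\xi_jv)^{d_j}+4\sum_{k=1}^{d_j-1}\eta_{j,k}(\xi_jv)^k,\\
B_j(v)&\longrightarrow B_j^\infty(v)=4d_{j+1}v.
\end{aligned}
\end{equation}
The point of this choice of scales is that $B_j^\infty$ does not depend on the parameters, while $A_j^\infty$ depends only on those with index $j$. So the $m$ cylinders decouple in the limit.

Consider the map $\C^d\to\C^d$ given by
$$\Theta_\infty(\rho,\eta)=\left(c_{k,0}(A_j^\infty,B_j^\infty)\right)_{1\leq j\leq m,\ 1\leq k\leq d_j}.$$
For each $j$, the map from $(\rho_j,\eta_{j,1},\dots,\eta_{j,d_j-1})$ to the coefficients $(\alpha_1,\dots,\alpha_{d_j})$ of $A_j^\infty$ is locally biholomorphic, with image $\{\alpha_{d_j}\neq0\}$. The point in Lemma~\ref{lemLambert}, for $e=d_j$ and $\beta=4d_{j+1}$, lies in this image. So $\Theta_\infty$ has a zero at which its derivative is invertible. We take for our parameter domain a closed ball around this zero which contains no other zero. By \eqref{eqPhi} and \eqref{eqlimit}, the continuous maps
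$$\Theta_L(\rho,\eta)=\left(\Phi_k(A_j,B_j,t)\right)_{1\leq j\leq m,\ 1\leq k\leq d_j}$$
converge to $\Theta_\infty$ uniformly on the ball. By homotopy invariance of the Brouwer degree, $\Theta_L$ has a zero for every sufficiently large $L$. We fix such an $L$ and such a zero.

\medskip

By part (i), the resulting function $H$ has finitely many zeros on $E=\C/\Lambda$. Its indices are the same as those of $K$. By Lemma~\ref{lemring}, it has at least $d_j+1$ zeros of index $-1$ in the cylinder $|\Re(z-z_j)|\leq1$. For $1\leq j\leq m$ these cylinders are disjointly embedded in $E$, so $H$ has at least $d+m$ zeros of index $-1$. By Lemma~\ref{lemsum} it then has at least $2d+m$ zeros of index $1$. Together with part (i), this shows that $H$ has exactly $3d+2m$ zeros.
\end{proof}

\subsection{Proof of Theorem~\ref{thmGreen} and Corollary~\ref{corMaass}}
Let $\Omega$ be the set of classes of lattices for which $G$ has two non-degenerate local minima. It is open by the implicit function theorem. For a lattice in $\Omega$, Proposition~\ref{propFatou} and Lemma~\ref{lemsum} show that $G$ is Morse and has exactly $5$ critical points. We call a critical point of $u$ \emph{round} if the Hessian there is a scalar matrix. In the notation $H_u=f-\overline z$, this means that $f'$ vanishes there.

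The following facts are close to those in \cite{LW,BE}. We include the short proof.

\begin{lemma}\label{lemOmega}
On the square torus, $G$ is Morse and has exactly one local minimum. The set $\Omega$ is non-empty, and it contains a lattice for which one of the minima of $G$ is not round.
\end{lemma}

\begin{proof}
For $\Lambda=\Z+i\Z$, the function $G$ is invariant under rotation by $\pi/2$ about $z_0=(1+i)/2$. So $z_0$ is a critical point and $f'(z_0+iw)=-f'(z_0+w)$. Thus $f'$ has a double zero at $z_0$ and no other zero on $E$. By Proposition~\ref{propFatou}, all other critical points are repelling.

On the hexagonal torus, rotation by $2\pi/3$ preserves $G$ and has two non-zero fixed points. These are round critical points, hence non-degenerate minima. So $\Omega$ is non-empty.

Let $\Omega_0\subset\Omega$ be the subset on which both minima are round. It is closed in $\SL_2(\Z)\backslash\HH$. Indeed, along a convergent sequence of lattices the critical points stay away from the pole, and a limit of round critical points is round. Such a limit is non-degenerate, so two distinct critical points cannot converge to it. As $\Omega$ is a non-empty proper open subset of a connected space, it is not closed. Hence $\Omega\neq\Omega_0$.
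\end{proof}

To realize all values of $k$ we add poles of small weight. In the plane this technique is due to Rhie \cite{Rhie} and was developed in \cite{SLL}.

\begin{lemma}\label{leminsert}
Let $u$ be a Morse function of the form \eqref{equ} with positive weights and $k$ local minima. Let $p$ be a point which is not a pole, and put $u_\eps=u+\eps G(z-p)$. For sufficiently small $\eps>0$ the following hold.
\begin{enumerate}[(i)]
\item If $p$ is not a critical point of $u$, then $u_\eps$ is Morse with $k$ local minima.
\item If $p$ is a local minimum of $u$ which is not round, then $u_\eps$ is Morse with $k+1$ local minima.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta^2=\eps\vol(E)/(\pi(\mu+\eps))$ with $\delta>0$. By \eqref{eqHu},
$$H_{u_\eps}=f_\eps-\overline z=\frac{\mu}{\mu+\eps}H_u+\delta^2\zhat(z-p).$$
Near $p$ we have $f_\eps'(z)=-\delta^2(z-p)^{-2}+O(1)$. So an attracting or neutral zero $z$ of $H_{u_\eps}$ has distance at least $c\delta$ from $p$, for some $c>0$ independent of $\eps$. It follows that $H_u(z)=O(\delta)$. Since $u$ is Morse, $z$ lies within $O(\delta)$ of a zero of $H_u$. Near each zero of $H_u$ other than $p$, the implicit function theorem gives exactly one zero of $H_{u_\eps}$, and it is of the same kind. This proves (i).

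For (ii), put $\gamma=f'(p)$, so that $0<|\gamma|<1$. It remains to consider $z=p+\delta w$ with $w$ in a fixed large annulus around $0$. There
$$\delta^{-1}H_{u_\eps}(p+\delta w)\longrightarrow\gamma w+\frac1w-\overline w$$
together with first derivatives. The limit vanishes if and only if $\gamma w^2+1=|w|^2$. This means that
$$\gamma w^2=\pm|\gamma||w|^2\qquad\text{and}\qquad|w|^{-2}=1\mp|\gamma|.$$
Each sign gives two solutions, at which $|\gamma-w^{-2}|=\bigl|1\mp2|\gamma|\bigr|$. So two of the four zeros are attracting and two are repelling. Hence the minimum at $p$ is replaced by exactly two non-degenerate minima, and no neutral zero appears.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGreen}]
If $\sum_j\mu_j\neq0$, then (i) is Theorem~\ref{thmvalence} (i) for $H_u$, with $d=m=n$. If $\sum_j\mu_j=0$, then $\partial_zu$ is an elliptic function of degree $n$ by \eqref{eqGzeta}, and $u$ has at most $n$ critical points.

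Suppose that $\Lambda'\supset\Lambda$ has index $n$ and that its class lies in $\Omega$. By \eqref{eqHecke}, the function $\sum_{p\in\Lambda'/\Lambda}G_\Lambda(z-p)$ on $\C/\Lambda$ is Morse, with $2n$ minima and $3n$ saddle points. Choosing $\Lambda'$ first, by Lemma~\ref{lemOmega}, gives the first statement of (iii). Choosing $\Lambda$ first and applying Proposition~\ref{propHecke} gives the second.

In the situation of (ii), the function $u$ tends to $+\infty$ at its poles, so it has a minimum and $k\geq1$. Proposition~\ref{propFatou} gives $k\leq2n$, and by Lemma~\ref{lemsum} there are $n+k$ saddle points. Now let $1\leq k\leq2n$ be given. By Lemma~\ref{leminsert} (i), it suffices to find a Morse function with $k$ minima and $\lceil k/2\rceil$ poles. For even $k$ we have just done so, and for $k=1$ we use the square torus. For odd $k\geq3$, take $\Lambda'$ in $\Omega$ with a minimum which is not round, and a sublattice $\Lambda$ of index $(k-1)/2$. Then apply Lemma~\ref{leminsert} (ii) to the function \eqref{eqHecke}.
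\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMaass}]
Write $X_0(N)=\C/\Lambda=E$. By the Fourier expansion of harmonic Maa{\ss} forms (see \cite[Section 3]{BF}), the forms in question are the harmonic functions $F$ on the complement of the cusps which have meromorphic principal parts there and for which $\overline\partial F$ extends to the conjugate of a non-zero holomorphic differential on $E$. Such a differential is a multiple of $dz$. So these forms are exactly the non-zero multiples of harmonic elliptic functions with poles at the cusps. The upper bound follows by applying Theorem~\ref{thmvalence} (i) to a multiple of $F-c$ for $c\in\C$.

For the lower bound, let $D$ be the polar divisor of $F$ and let $p$ be one of its points. The space $\mathcal L(D)$ of elliptic functions with poles bounded by $D$ has dimension $d$. Choose a point $z_0$ which is not a pole and such that $d\cdot(z_0)$ is not linearly equivalent to $D$. Then taking Taylor polynomials at $z_0$ identifies $\mathcal L(D)$ with the polynomials of degree less than $d$.

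By Geyer's theorem \cite{Geyer}, there is a polynomial $P$ of degree $d-1$ with $d-2$ distinct points $w$ at which $P'(w)=0$ and $P(w)=\overline w$. For small $\delta>0$, choose $\varphi\in\mathcal L(D)$ so that the function $f$ in
$$H(z)=\frac{\vol(E)}{\pi}\zhat(z-p)+\varphi(z)=f(z)-\overline z$$
has Taylor polynomial $\overline{z_0}+\delta P((z-z_0)/\delta)$ of degree $d-1$ at $z_0$. Then $\varphi$ has norm $O(\delta^{2-d})$, so that
$$\delta^{-1}H(z_0+\delta w)=P(w)-\overline w+O(\delta)$$
locally uniformly in $w$, with a holomorphic error term. Hence $H$ has at least $d-2$ attracting zeros for small $\delta$. These persist under a small change of $\varphi$. As $\mathcal L(D)$ has no base points, such a change makes the polar divisor of $H$ equal to $D$. By Lemma~\ref{lemsum}, $H$ has at least $d+2(d-2)=3d-4$ zeros.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGOR} C. Alfes, M. Griffin, K. Ono, and L. Rolen, \emph{Weierstrass mock modular forms and elliptic curves}, Res. Number Theory \textbf{1} (2015), Art. 24.

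\bibitem{BE} W. Bergweiler and A. Eremenko, \emph{Green's function and anti-holomorphic dynamics on a torus}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2911--2922.

\bibitem{BHJR} P. Bleher, Y. Homma, L. Ji, and R. Roeder, \emph{Counting zeros of harmonic rational functions and its application to gravitational lensing}, Int. Math. Res. Not. (2014), 2245--2264.

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{CFL} Z. Chen, E. Fu, and C.-S. Lin, \emph{Green functions, Hitchin's formula and curvature equations on tori}, preprint (2025).

\bibitem{CFLS} Z. Chen, E. Fu, C.-S. Lin, and Z. Song, \emph{Geometric analysis on rhombus torus: Green function with two singularities}, preprint, arXiv:2607.13392.

\bibitem{CL} Z. Chen and C.-S. Lin, \emph{Structure of critical points of multiple Green functions on flat torus and applications}, preprint, arXiv:2610.07830.

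\bibitem{COU} L. Clozel, H. Oh, and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem{Geyer} L. Geyer, \emph{Sharp bounds for the valence of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{136} (2008), 549--555.

\bibitem{KN} D. Khavinson and G. Neumann, \emph{On the number of zeros of certain rational harmonic functions}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1077--1085.

\bibitem{KS} D. Khavinson and G. \'Swi\k{a}tek, \emph{On the number of zeros of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{131} (2003), 409--414.

\bibitem{LM} S.-Y. Lee and N. Makarov, \emph{Topology of quadrature domains}, J. Amer. Math. Soc. \textbf{29} (2016), 333--369.

\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Elliptic functions, Green functions and the mean field equations on tori}, Ann. of Math. (2) \textbf{172} (2010), 911--954.

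\bibitem{Milnor} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{Rhie} S. H. Rhie, \emph{$n$-point gravitational lenses with $5(n-1)$ images}, preprint, arXiv:astro-ph/0305166.

\bibitem{SLL} O. S\`ete, R. Luce, and J. Liesen, \emph{Perturbing rational harmonic functions by poles}, Comput. Methods Funct. Theory \textbf{15} (2015), 9--35.

\end{thebibliography}

\end{document}
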